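\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{f_{\mathrm{base}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\interior}{int}

\title{Where Does the Prior Come From?\\ An Ordinal Foundation for the Restrictiveness of Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fudenberg, Gao, and Liang measure the restrictiveness of a model by its average error on synthetic data. They axiomatize this average by assuming that errors aggregate linearly with respect to a given prior. We show that neither the prior nor linearity has to be assumed. For any single continuous discrepancy function, our ordinal axioms hold if and only if models are ranked by the expected $p$-th power of their error, for a unique nonatomic prior and a unique $p\geq 0$. A reflection axiom makes the prior uniform; $p=0$ is then Selten's area measure and $p=1$ is restrictiveness. We also characterize the normalized restrictiveness number itself, and the continuous, strictly monotone rankings that remain when homogeneity is dropped.
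\end{abstract}

\section{Introduction}

Suppose an analyst can say, for any collection of conceivable data sets, which of two models is the more restrictive. When do these judgments amount to averaging the models' errors under some distribution, and when is that distribution uniform? This paper answers both questions with axioms that mention no distribution.

\citet{FGL}, henceforth FGL, define the restrictiveness of a model as its expected error on a uniform draw from a set of eligible data, divided by the expected error of a baseline. Their Proposition 1 axiomatizes the numerator. Its central axiom, Linearity, takes a prior as given and requires the error on a union of eligible sets to be the prior-weighted average of the errors on the parts. So the prior and the averaging are both inputs to that result. Its proof also conditions on single data sets, which have probability zero under the uniform distribution, and Section \ref{sec:disc} shows that neither half of the proposition holds as stated for that distribution.

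We replace Linearity by ordinal conditions that it implies when the prior is nonatomic. The main one is \emph{Consistency}: a model that is more restrictive than another on each of two disjoint eligible sets is also more restrictive on their union. We keep FGL's homogeneity and symmetry requirements, in forms suited to a continuum of data sets. There are three results, each valid for every continuous discrepancy function.

\smallskip
\textbf{Result 1: Rankings.} The axioms hold if and only if models are ranked by the expected $p$-th power of their error, for some prior and some $p\in[0,\infty)$. Both are identified from the rankings, and the prior is uniform if and only if the rankings respect reflections (Proposition \ref{prop:main}). Thus the area measure of \citet{Selten} and FGL's restrictiveness belong to a one-parameter family that exhausts the solutions.

\smallskip
\textbf{Result 2: The Measure.} Numerical versions of the axioms, which again involve no prior, characterize FGL's ratio itself, including its normalization (Proposition \ref{prop:number}).

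\smallskip
\textbf{Result 3: Dropping Homogeneity.} If rankings are strictly monotone and continuous in the model, linear averaging follows even without homogeneity. The power function is then replaced by an increasing transformation of the error that may vary with the data set (Proposition \ref{prop:general}).

\section{Example}

Let a data set be a pair of outcomes $(y_0,y_1)\in[0,1]^2$, and measure error by Euclidean distance. Model A says that $y_0\leq 1/2$, and Model B says that $y_0\in\{1/4,3/4\}$. Under the uniform distribution, the expected $p$-th powers of their errors are $2^{-p-1}/(p+1)$ and $4^{-p}/(p+1)$. Model B excludes more data, and is the more restrictive for $p<1$. Model A makes larger errors on the data it excludes, and is the more restrictive for $p>1$.

To see how rankings can reveal a prior, compare Model A with Model C, which says that $y_0\geq 1/2$. On an eligible set in the right half of the square, A is the more restrictive. As we add data sets from the left half, the ranking eventually reverses, and the point of reversal gives a rate of exchange between the two regions. We will show that under the axioms all such rates, for all pairs of models, come from one prior and one exponent.

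\section{Our Framework}

\subsection{Setup}

Let $\Omega$ be the set of all \emph{prediction rules}. We assume that it is a compact convex subset of a Euclidean space with more than one point, such as a product of intervals or of probability simplices. Topological notions are relative to $\Omega$, and $\lambda$ is the uniform distribution on $\Omega$ within its affine hull.

We fix one \emph{discrepancy} function $d:\Omega\times\Omega\to\R_+$, which is continuous and satisfies $d(g,f)=0$ if and only if $g=f$. Examples are any norm, mean-squared distance, and KL-divergence when probabilities are bounded away from zero. A \emph{model} is a nonempty compact set $G\subseteq\Omega$. Its \emph{error profile}
\[
u_G(f)=\min_{g\in G}d(g,f)
\]
is continuous, and is positive exactly off $G$. An \emph{eligible set} is a Borel set $F\subseteq\Omega$. For a measure $\mu$, we write $\mu_F$ for its conditional given $F$.

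\subsection{Restrictiveness}

Given a baseline rule $\fb$, FGL define the restrictiveness of $G$ on $F$ to be
\begin{equation}\label{eq:r}
r(G,F)=\frac{\E_{\lambda_F}[u_G(f)]}{\E_{\lambda_F}[d(\fb,f)]}.
\end{equation}
Their axioms concern a nonnegative number $e(G,F,d)$ and a given prior $\pi$. The number must be monotone in the error profile. It must be homogeneous: it scales with $d$, and $u_G=\alpha u_H$ on $F$ implies $e(G,F,d)=\alpha e(H,F,d)$. And it must be linear: $F\mapsto\pi(F)e(G,F,d)$ is countably additive. Their Proposition 1 states that these axioms are equivalent to
\begin{equation}\label{eq:FGL}
e(G,F,d)=\E_{\pi_F}[c(f)\,u_G(f)]
\end{equation}
for some function $c$. To obtain a multiple of the numerator of \eqref{eq:r} they add a symmetry axiom, under which $G$ and $H$ have the same value whenever $u_G=u_H\circ\tau$ for some bijection $\tau$ of $F$.\footnote{We refer to the arXiv version of FGL. Its displayed Linearity axiom and representation interchange the symbols for models and eligible sets in places; we follow the reading given by the surrounding text and the proof.}

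\subsection{Discussion}\label{sec:disc}

Two examples explain why we state homogeneity and symmetry differently. In both, $\Omega=[0,1]^2$, the prior is $\lambda$, and profiles are computed with the Euclidean distance $d_0$.

\begin{example}[Exact homogeneity is too weak]\label{ex:hom}
Each $u_G$ is Lipschitz, with a gradient of length one almost everywhere off $G$. So if $u_G=\alpha u_H$ on $F$ with $0<\alpha\neq1$, both profiles vanish almost everywhere on $F$. Now put $e(G,F,\beta d_0)=\beta\,\E_{\lambda_F}[u_G^2]$, use \eqref{eq:FGL} with $c=1$ for all other discrepancies, and put $e=0$ when $\lambda(F)=0$. This $e$ is nonnegative, monotone, homogeneous, and linear. It does not have the form \eqref{eq:FGL}, which would require $c=u_G$ almost everywhere off $G$ for every $G$.
\end{example}

\begin{example}[Symmetry under all bijections is too strong]\label{ex:sym}
Let $F=\{(x,y)\in\Omega: y\leq(1+x)/2\}$, and let $G$ and $H$ be the left and right edges of the square. The map $\tau(x,y)=(1-x,\,y(2-x)/(1+x))$ is a bijection of $F$ with $u_G=u_H\circ\tau$. But $\E_{\lambda_F}[u_G]=5/9$ and $\E_{\lambda_F}[u_H]=4/9$, so the uniform average violates the axiom intended to characterize it.
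\end{example}

We will therefore state homogeneity with inequalities, and symmetry for reflections only.

\subsection{Relationship to the Literature}

The closest result is FGL's Proposition 1. \citet{EN} adapt its axioms to a finite environment and supplement them to characterize empirical Rademacher complexity. \citet{FGY} extend restrictiveness to continuous covariates and black-box procedures, and \citet{Ein} extends it to theories that include a distribution over parameters; in both papers the analyst supplies the distribution of synthetic data. \citet{Selten} axiomatizes how to combine a theory's hit rate with its area, taking area as given. \citet{Principi} gives an ordinal foundation for a distance-based index of lottery complexity, in which the probabilities are the objects being ranked. We know of no earlier axiomatization of restrictiveness that derives the prior.

Consistency is a version of the sure-thing principle of \citet{Savage}, and of the axioms on merging electorates or databases in \citet{Smith}, \citet{Young}, and \citet{GS}. Our Continuity axiom adapts the monotone continuity of \citet{Villegas}, whose theorem we use. \citet{Mackenzie} extends that theorem to signed measures, starting from a complete ordering of events; our Lemma \ref{lem:pair} is a relative that starts from the sign of each event. That separability and scale invariance lead to powers is classical \citep{Burk,Roberts}, and the form in Proposition \ref{prop:general} is that of state-dependent expected utility \citep{WZ}.

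What prevents us from applying these representation theorems is the domain. They use acts that can be spliced across events, or voters and cases that can be replicated. \citet{PV} allow acts to be restricted to continuous functions, but error profiles form a much thinner class: every profile vanishes somewhere, and under Euclidean distance no nonzero profile can even be halved. Our proofs instead begin with one pair of models at a time. One step in the proof of Proposition \ref{prop:general} borrows a linear-independence argument from \citet{GS}, whose diversity axiom fails here because some models dominate others.

\section{Axiomatic Foundation for Restrictiveness Rankings}

A \emph{ranking system} assigns to each eligible set $F$ a complete and transitive relation $\succsim_F$ on models. We read $G\succsim_F H$ as ``$G$ is at least as restrictive as $H$ on $F$.'' The set $F$ is \emph{null} if all models are tied on it.

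First, larger errors make a model more restrictive.

\begin{axiom}[Monotonicity]\label{ax:mon}
If $u_G\geq u_H$ on $F$, then $G\succsim_F H$.
\end{axiom}

Second, a comparison survives when both profiles are rescaled by a common factor and the gap between them is possibly widened. This includes Monotonicity as a special case.

\begin{axiom}[Homogeneity]\label{ax:hom}
If $G\succsim_F H$, and for some $\alpha>0$ we have $u_{G'}\geq\alpha u_G$ and $u_{H'}\leq\alpha u_H$ on $F$, then $G'\succsim_F H'$.
\end{axiom}

Third, pooling two eligible sets preserves any comparison on which they agree.

\begin{axiom}[Consistency]\label{ax:cons}
If $F$ and $F'$ are disjoint, $G\succsim_F H$, and $G\succsim_{F'}H$, then $G\succsim_{F\cup F'}H$. The conclusion is strict if either premise is.
\end{axiom}

Fourth, a strict comparison is not overturned by a vanishing change in the eligible set. Write $F_k\to F$ if the indicator functions converge pointwise.

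\begin{axiom}[Continuity]\label{ax:cont}
If $F_k\to F$ and $G\succsim_{F_k}H$ for all $k$, then $G\succsim_F H$.
\end{axiom}

Fifth, the rankings are nontrivial, but no single prediction rule matters.

\begin{axiom}[Diffuseness]\label{ax:diff}
$\Omega$ is not null, and every singleton is null.
\end{axiom}

Axioms \ref{ax:cons}--\ref{ax:diff} take the place of Linearity. Any nontrivial monotone $e$ that is linear for a finite nonatomic prior satisfies them, once sets of prior measure zero are treated as null. Finally, rules that are mirror images of each other count equally.

\begin{axiom}[Symmetry]\label{ax:sym}
If a point reflection $\tau(f)=2z-f$ maps $F$ onto itself and $u_G\geq u_H\circ\tau$ on $F$, then $G\succsim_F H$.
\end{axiom}

We use the convention $0^0=0$, so that $u_G^0$ is the indicator of the rules that $G$ excludes.

\begin{proposition}\label{prop:main}
A ranking system satisfies Axioms \ref{ax:mon}--\ref{ax:diff} if and only if there are a nonatomic Borel probability measure $\mu$ on $\Omega$ and a number $p\in[0,\infty)$ such that
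\begin{equation}\label{eq:main}
G\succsim_F H\iff\int_F u_G^p\,d\mu\geq\int_F u_H^p\,d\mu\qquad\forall\,G,H,F.
\end{equation}
The pair $(\mu,p)$ is unique, and the system also satisfies Axiom \ref{ax:sym} if and only if $\mu=\lambda$. Given Axiom \ref{ax:sym}, the requirement that singletons are null is redundant.
\end{proposition}

With $\mu=\lambda$, the case $p=0$ ranks models by the area they exclude, and the case $p=1$ ranks them by \eqref{eq:r}.\footnote{The proposition also covers Selten's discontinuous discrepancy $\mathbf 1\{g\neq f\}$. The axioms for that discrepancy imply the axioms for Euclidean distance. They also make any two models tie on a set that both exclude, which forces $p=0$.} Every other case is restrictiveness for the discrepancy $d^p$. No axioms of this kind could remove the exponent, since each of them has the same content for $d$ as for any positive power of $d$. Appendix \ref{app:examples} shows that none of Axioms \ref{ax:hom}--\ref{ax:diff} can be dropped from the first statement.

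\section{From Rankings to Numbers}

An \emph{index} assigns a number $\rho(G,F)\geq0$ to each model and eligible set, and so induces a ranking system. The next three axioms apply to non-null $F$. The first is the numerical form of Homogeneity, and the second fixes the unit.

\begin{axiom}[Proportionality]\label{ax:prop}
If $\alpha>0$ and $u_G\geq\alpha u_H$ on $F$, then $\rho(G,F)\geq\alpha\rho(H,F)$.
\end{axiom}

\begin{axiom}[Normalization]\label{ax:norm}
$\rho(\{\fb\},F)=1$.
\end{axiom}

The third says that a model is neither more nor less restrictive on the whole than on all of the parts.

\begin{axiom}[Betweenness]\label{ax:btw}
For any countable Borel partition of $F$, the value $\rho(G,F)$ lies between the infimum and the supremum of $\rho(G,E)$ over the non-null cells $E$.
\end{axiom}

We say that $\rho$ has \emph{common weights} if for all disjoint non-null $F,F'$ there is a $\theta\in(0,1)$ such that $\rho(G,F\cup F')=\theta\rho(G,F)+(1-\theta)\rho(G,F')$ for every $G$. Nothing is assumed about how $\theta$ depends on $F$ and $F'$.

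\begin{proposition}\label{prop:number}
An index satisfies Axioms \ref{ax:cons}--\ref{ax:diff} and \ref{ax:prop}--\ref{ax:btw} if and only if there are a nonatomic probability measure $\mu$ and a number $p>0$ such that the null sets are the $\mu$-null sets and, for all other $F$,
\begin{equation}\label{eq:number}
\rho(G,F)=\left(\frac{\E_{\mu_F}[u_G(f)^p]}{\E_{\mu_F}[d(\fb,f)^p]}\right)^{1/p}.
\end{equation}
It has common weights if and only if $p=1$, and satisfies Symmetry if and only if $\mu=\lambda$. So it has both properties if and only if it is the restrictiveness measure \eqref{eq:r}.
\end{proposition}

Proportionality also repairs the first half of FGL's proposition directly, for any finite prior $\pi$, with or without atoms.\footnote{Let $h_G$ be the density of $F\mapsto\pi(F)e(G,F,d)$ with respect to $\pi$, and impose Proportionality on sets of positive measure. Then almost everywhere $u_G\geq\alpha u_H$ implies $h_G\geq\alpha h_H$ for all rational $\alpha>0$, so $h_Gu_H=h_Hu_G$. Taking two distinct singletons $H_1,H_2$ gives \eqref{eq:FGL} for the given $d$, with $c=(h_{H_1}+h_{H_2})/(u_{H_1}+u_{H_2})$.} The content of Proposition \ref{prop:number} is that no prior has to be supplied.

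\section{Restrictiveness Without Homogeneity}

An analyst may care about the absolute size of errors, for example by treating all very large errors as nearly equivalent. Her rankings then violate Homogeneity. Linear averaging survives if we replace Homogeneity by two regularity conditions.

\begin{axiom}[Strictness]\label{ax:strict}
Nonempty open sets are not null, and if $u_G>u_H$ on a non-null set $F$, then $G\succ_F H$.
\end{axiom}

\begin{axiom}[Closedness]\label{ax:closed}
For each $F$, the set $\{(G,H):G\succsim_F H\}$ is closed in the Hausdorff metric.
\end{axiom}

\begin{proposition}\label{prop:general}
A ranking system satisfies Axioms \ref{ax:mon}, \ref{ax:cons}--\ref{ax:diff}, \ref{ax:strict}, and \ref{ax:closed} if and only if it ranks models on each $F$ by
\begin{equation}\label{eq:general}
v_G(F)=\int_F\Phi(f,u_G(f))\,d\mu(f),
\end{equation}
where $\mu$ is a nonatomic probability measure with full support, $\Phi:\Omega\times\R_+\to[0,\infty]$ is Borel, each $\Phi(f,\cdot)$ vanishes at zero and is strictly increasing on the range of $d(\cdot,f)$, and $v_G(F)$ is finite and continuous in $G$. The measures $v_G$ are unique up to a common positive factor.
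\end{proposition}

In particular, these rankings are represented by $v_G(F)/\mu(F)$, which satisfies FGL's Linearity axiom for the derived prior $\mu$.

\section{Conclusion}

Averaging a model's errors over synthetic data may appear to be one summary among many. We have shown that it is implied by consistency of the rankings across eligible sets, together with ordinal monotonicity, scale, and continuity conditions. The rankings determine the prior and the exponent, and symmetry makes the prior uniform.

Our ordinal results use a continuum of prediction rules in which no single rule has weight, and rankings on all Borel eligible sets. We do not address smaller domains, such as convex eligible sets only.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition \ref{prop:main}}

Rankings of the form \eqref{eq:main} satisfy Axioms \ref{ax:mon}--\ref{ax:diff}: Continuity follows from dominated convergence, and the null sets are the $\mu$-null sets. They satisfy Symmetry when $\mu=\lambda$, because reflections preserve volume.

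For the converse we represent each pair of models by a signed measure (Lemma \ref{lem:pair}), put these measures on a common scale (Lemma \ref{lem:scale}), identify them for models that exclude very little (Lemma \ref{lem:power}), and reduce every comparison to comparisons of such models (Lemma \ref{lem:local}).

\subsection{Preliminaries}

All sets below are Borel. We use two published results.

\emph{Lyapunov's theorem} \citep[Theorem 5.5]{Rudin}. A finite vector of finite nonatomic signed measures has convex range. In particular, every set has a subset that carries any prescribed fraction of all the coordinates.

\emph{Villegas's theorem} \citep[Section 4]{Villegas}. Let $\trianglerighteq$ be a complete and transitive relation on a $\sigma$-algebra of subsets of $P$, with strict part $\triangleright$. Suppose that:
\begin{enumerate}
\item[(i)] $A\trianglerighteq\emptyset$ for all $A$, and $P\triangleright\emptyset$;
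\item[(ii)] if $C$ is disjoint from $A\cup A'$, then $A\trianglerighteq A'\iff A\cup C\trianglerighteq A'\cup C$;
\item[(iii)] if $A_k\uparrow A$ and $A'\trianglerighteq A_k$ for all $k$, then $A'\trianglerighteq A$;
\item[(iv)] every $A\triangleright\emptyset$ has a subset $A'$ with $A\triangleright A'\triangleright\emptyset$.
\end{enumerate}
Then $\trianglerighteq$ is represented by a countably additive, nonatomic probability measure.

We also use the following elementary fact.
\begin{enumerate}
\item[(U)] Let $x,x'$ be finite measures, with $x$ nonatomic and nonzero. If for some $\eps>0$, $x(A)=x(A_1)<\eps$ implies $x'(A)=x'(A_1)$, then $x'$ is a multiple of $x$.
\end{enumerate}
Indeed, on small sets $x'$ is a nonnegative additive function of $x$, hence a linear one, and every set is a finite disjoint union of small sets.

\paragraph{Null sets.} By Consistency, adding or deleting a set on which two models tie does not change their ranking. By Continuity, Consistency extends to countable unions; for the strict part, set aside one strict piece. Every model is at least as restrictive as the model $\Omega$, so Consistency implies that subsets of null sets are null. The null sets therefore form a $\sigma$-ideal.

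Let $S$ be the set of points all of whose neighborhoods are non-null. Its complement is a countable union of null open sets, so it is null. By Diffuseness, $S$ is nonempty and has no isolated points.

\paragraph{Positivity.} Call $O_G=\Omega\setminus G$ the \emph{hole} of $G$. Homogeneity preserves strict comparisons, as one sees by applying it to $H'\succsim_F G'$ with factor $1/\alpha$. It follows that
\begin{equation}\label{eq:pos}
G\succ_A\Omega\quad\text{for every non-null }A\subseteq O_G.
\end{equation}
To see this, note that some $A_k=A\cap\{u_G\geq1/k\}$ is non-null, so $H\succ_{A_k}\Omega$ for some $H$. On $A_k$ we have $u_G\geq\alpha u_H$ for some $\alpha>0$. Hence $G\succ_{A_k}\Omega$, and Consistency gives \eqref{eq:pos}.

\paragraph{Models with small holes.} Let $M_a(s)=\{g:d(g,a)\geq s\}$. By compactness, $\{g:d(g,a)\leq s\}$ shrinks to $\{a\}$ as $s\downarrow0$. If $a\neq b$ and $s,t\geq0$ are so small that $\{d(\cdot,a)\leq s\}$ and $\{d(\cdot,b)\leq t\}$ are disjoint, then by the intermediate value theorem $M_a(s)\cap M_b(t)$ is a model with error exactly $s$ at $a$ and $t$ at $b$. If $s=0$, its error vanishes near $a$.

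\subsection{One Pair of Models}

A signed measure $\nu$ \emph{represents} the pair $(G,H)$ if $\nu(F)$ is positive, zero, or negative according as $G\succ_F H$, $G\sim_F H$, or $H\succ_F G$. The next two lemmas use only Axioms \ref{ax:mon} and \ref{ax:cons}--\ref{ax:diff} and property \eqref{eq:pos}.

\begin{lemma}\label{lem:pair}
Let $P=\{u_G>u_H\}$ and $N=\{u_G<u_H\}$, and suppose $G\succ_P H$ and $H\succ_N G$. Then $(G,H)$ is represented by a finite nonatomic signed measure, which is unique up to a positive factor.
\end{lemma}

\begin{proof}
The models tie on all subsets of $\Omega\setminus(P\cup N)$, so we can ignore that set. For $A\subseteq P$ and $B\subseteq N$, let $s(A,B)$ be $1$, $0$, or $-1$ according as $G$ is above, tied with, or below $H$ on $A\cup B$. It is weakly increasing in $A$ and weakly decreasing in $B$. Say that $A$ and $B$ \emph{balance} if $s(A,B)=0$.

\emph{Step 1. If $s(A,B)\leq0$, some subset of $B$ balances $A$. If $s(A,B)\geq0$, some subset of $A$ balances $B$.}
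Fix a Borel injection $\iota:\Omega\to(0,1)$, and for any set $E$ put $E_t=E\cap\{\iota\leq t\}$. If $t_k\to t$, then $E_{t_k}\to E_t$ except possibly at one point, which is null. So in the first case the sets $\{t:s(A,B_t)\geq0\}$ and $\{t:s(A,B_t)\leq0\}$ are closed. They are nonempty and cover $[0,1]$, so they intersect. The second case is symmetric.

\emph{Step 2. If $s(A,B),s(A',B')\geq0$ and $s(A,B'),s(A',B)\leq0$, then all four are zero.}
By Step 1, $(A\cap A')\cup(B\cap B')$ has a subset on which the models tie and which contains either $A\cap A'$ or $B\cap B'$. Deleting it changes none of the four signs. So, interchanging $G$ and $H$ if necessary, we may assume $B\cap B'=\emptyset$.

Put $A_0=A\cap A'$. Since $s(A_0,B)\leq s(A',B)\leq0$, some $C\subseteq B$ balances $A_0$. Likewise some $C'\subseteq B'$ balances $A_0$. Delete $A_0\cup C$ from the two unions that involve $B$, and $A_0\cup C'$ from the two that involve $B'$. The signs are again unchanged, and the remaining sets $A\setminus A_0$, $A'\setminus A_0$, $B\setminus C$, $B'\setminus C'$ are pairwise disjoint. Their union splits into the two sets of nonnegative sign, and also into the two sets of nonpositive sign. By Consistency none of the signs is strict.

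\emph{Step 3. A measure on $P$.}
By symmetry assume $s(P,N)\leq0$, so that every $A$ is balanced by some $B$. Define $A\trianglerighteq A'$ if $s(A,B)\geq s(A',B)$ for all $B$. This relation is transitive. If $B$ balances $A'$, then
\begin{equation}\label{eq:qual}
A\trianglerighteq A'\iff s(A,B)\geq0,\qquad A'\trianglerighteq A\iff s(A,B)\leq0.
\end{equation}
The forward implications are immediate. If $s(A,B)\geq0$ but $s(A,B')<s(A',B')$ for some $B'$, then $s(A,B')\leq0\leq s(A',B')$ with one inequality strict, contrary to Step 2. The other converse is proved in the same way.

Completeness and condition (i) follow from \eqref{eq:qual}, and (iii) follows from \eqref{eq:qual} and Continuity. For (ii), let $B$ balance $A'\cup C$ and let $B_1\subseteq B$ balance $C$. Then $B\setminus B_1$ balances $A'$, and $s(A\cup C,B)=s(A,B\setminus B_1)$. For (iv), let $s(A,\emptyset)=1$. The sets $\{t:s(A_t,\emptyset)=0\}$ and $\{t:s(A\setminus A_t,\emptyset)=0\}$ are closed, nonempty, and disjoint. So some $t\in[0,1]$ lies in neither, and then $A\triangleright A_t\triangleright\emptyset$. Let $x$ be the probability measure given by Villegas's theorem.

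\emph{Step 4. A measure on $N$.}
Call $B$ \emph{light} if $s(P,B)\geq0$. For light $B$, let $y(B)=x(A')$, where $A'$ balances $B$. By \eqref{eq:qual} this is well defined and
\begin{equation}\label{eq:sign}
s(A,B)=\sign\big(x(A)-y(B)\big)\qquad\forall A.
\end{equation}
On subsets of a light set, $y$ is additive: if $A$ balances the disjoint union $B_1\cup B_2$, then some $A_1\subseteq A$ balances $B_1$, and $A\setminus A_1$ balances $B_2$. It is countably additive: if $B_k\downarrow\emptyset$ and $x(A)>0$, then eventually $s(A,B_k)=1$, so $y(B_k)<x(A)$.

By Continuity, every point has a neighborhood that meets $N$ in a light set. So $N$ is a finite disjoint union of light sets, and $y$ extends to a finite measure on $N$, with $y(B)>0$ exactly when $s(\emptyset,B)=-1$. It vanishes on points, so it is nonatomic. If $B$ is not light, some $B'\subseteq B$ balances $P$, and $s(\emptyset,B\setminus B')=-1$. Then $y(B)>y(B')=1$, so \eqref{eq:sign} holds for $B$ too. Thus $x-y$ represents the pair.

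Suppose $x'-y'$ also represents it. Two small subsets of $P$ with equal $x$-measure are balanced by the same $B$, so they have equal $x'$-measure. By (U), $x'=cx$. Balancing small subsets of $N$ then gives $y'=cy$.
\end{proof}

\subsection{A Common Scale}

Call a model \emph{thick} if its interior meets $S$. Call two models \emph{linked} if they have a common interior point in $S$.

\begin{lemma}\label{lem:scale}
There are finite nonatomic measures $v_G$, one for each thick $G$, such that $v_G(F)=0$ if and only if $F\cap O_G$ is null, and $v_G-v_H$ represents every linked pair $(G,H)$. They are unique up to a common positive factor.
\end{lemma}

\begin{proof}
Put $v_G=0$ if $O_G$ is null. For $z\in S$, let $\mathcal M_z$ be the set of models that have $z$ as an interior point and have a non-null hole. Call two such models \emph{partners} if their holes are disjoint. Any finitely many members of $\mathcal M_z$ have a common partner in $\mathcal M_z$: their common interior contains a point of $S$ other than $z$, and we can take the complement of a small open ball around that point.

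By \eqref{eq:pos} and Lemma \ref{lem:pair}, a pair of partners $(G,K)$ is represented by the difference of a measure on $O_G$ and a measure on $O_K$, each of which vanishes exactly on null sets. We say that two such measures \emph{match}.

\emph{Step 1. Three mutual partners.}
Let $x-y$, $y'-w$, and $w'-x'$ represent $(X,Y)$, $(Y,Z)$, and $(Z,X)$. For $A\subseteq O_X$, $B\subseteq O_Y$, and $C\subseteq O_Z$, transitivity on $A\cup B\cup C$ shows that any two of the equations
\[
x(A)=y(B),\qquad y'(B)=w(C),\qquad w'(C)=x'(A)
\]
imply the third. If $x(A)$ is small, the first two can be solved for $B$ and $C$, because the measures are nonatomic and $y'\ll y$. The same $B$ and $C$ serve for every set with the same $x$-measure as $A$. So $x'$ is a multiple of $x$ by (U), and likewise for $y'$ and $w'$. Rescale so that $y'=y$ and $w'=w$; the equations then give $x'=x$. Thus, if the measures of two of three mutual partners match, the third has a measure that matches both, and it is the only one that matches either.

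\emph{Step 2. All partners in $\mathcal M_z$.}
If a measure on $O_G$ has a match for one partner $K$, it has a match for any other partner $K'$: apply Step 1 to $(G,K,L)$ and then to $(G,L,K')$, where $L$ is a common partner of the three. Fix $K_0\in\mathcal M_z$ and such a measure on its hole. Given $G\in\mathcal M_z$, take a common partner $L$ of $K_0$ and $G$, and define $v^z_G$ by matching from $K_0$ to $L$ to $G$.

Two choices $L,L'$ give the same result, because by Step 1 each agrees with any $L''$ that is a partner of $K_0,G,L,L'$. If $G$ and $K$ are partners, we can use the same $L$ for both, so $v^z_G$ and $v^z_K$ match by Step 1.

Any other family of matching measures differs from $v^z$ by factors that are equal for partners. These factors are then all equal, since any two models have a common partner. The same argument applies within $\mathcal M_z\cap\mathcal M_{z'}$, where therefore $v^z=c(z,z')v^{z'}$. Any three of the classes have a common member, so $c(z,z')c(z',z'')=c(z,z'')$. We can thus rescale the families $v^z$ so that they agree. This defines $v$ and proves uniqueness.

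\emph{Step 3. Linked pairs.}
Let $z\in S$ be interior to $G$ and $H$, and choose $K\in\mathcal M_z$ with $O_K\subseteq G\cap H$. The pairs $(G,K)$ and $(H,K)$ are represented by $v_G-v_K$ and $v_H-v_K$, by Step 2 or, for a null hole, by \eqref{eq:pos}. Since $u_G=u_H=0$ on $O_K$, we need only consider sets $F$ disjoint from $O_K$.

If $v_H(F)\leq v_K(O_K)$, choose $C\subseteq O_K$ with $v_K(C)=v_H(F)$. Then $H\sim_{F\cup C}K$. So the ranking of $G$ against $H$ on $F\cup C$, and hence on $F$, is given by the sign of $v_G(F)-v_K(C)=v_G(F)-v_H(F)$. For general $F$, Lyapunov's theorem gives a partition into $m$ sets that each carry the fraction $1/m$ of both $v_G(F)$ and $v_H(F)$. Take $m$ large and apply Consistency.
\end{proof}

\subsection{The Exponent and the Prior}

Choose nine points of $S$, and let $\delta>0$ be less than half the smallest distance between them. Call a model \emph{small} if its hole is covered by two closed balls of radius $\delta$. Any four small models have a common interior point in $S$. In particular, any two are linked.

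\begin{lemma}\label{lem:power}
There are $p\in[0,\infty)$ and a finite measure $\mu$, vanishing exactly on the null sets, such that $dv_G=u_G^p\,d\mu$ for every small $G$.
\end{lemma}

\begin{proof}
A \emph{test} is a triple $(G,G',A)$, where $G,G'$ are small and $A\subseteq O_G\cap O_{G'}$ is non-null. Its \emph{ratios} are the values of $u_{G'}/u_G$ on $A$, and its \emph{gain} is $v_{G'}(A)/v_G(A)\in(0,\infty)$. For $a\in S$ and small $t>0$, the models $M_a(t)$ and $M_a(\alpha t)$ and a small neighborhood of $a$ form a test with ratios as close to $\alpha$ as we like.

Suppose that $(G,G',A)$ has ratios at least $\alpha$, that $(H,H',B)$ has ratios at most $\alpha$, and that $O_G\cup O_{G'}$ is disjoint from $O_H\cup O_{H'}$. By Lyapunov's theorem we can shrink $A$ or $B$, without changing either gain, so that $v_G(A)=v_H(B)$. Then $G\sim_{A\cup B}H$. On $A\cup B$ we have $u_{G'}\geq\alpha u_G$ and $u_{H'}\leq\alpha u_H$, so Homogeneity gives $v_{G'}(A)\geq v_{H'}(B)$. That is, the first test has the weakly larger gain.

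The same conclusion holds without disjointness if the infimum of the first test's ratios strictly exceeds the supremum of the second's. To see this, insert a test with intermediate ratios, located at a point of $S$ that is interior to all four models.

Let $\phi(\alpha)$ be the supremum of the gains of tests whose ratios have supremum below $\alpha$. Then $\phi$ is finite, positive, nondecreasing, and left-continuous on $(0,\infty)$. A test with ratios in a compact subset of $[\alpha,\beta)$ has gain in $[\phi(\alpha),\phi(\beta)]$. Gains multiply along the models $M_a(t)$, $M_a(\alpha t)$, $M_a(\alpha\beta t)$ on a common neighborhood of $a\in S$. Shrinking the neighborhood gives $\phi(\alpha\beta)=\phi(\alpha)\phi(\beta)$ whenever $\phi$ is continuous at $\alpha$, $\beta$, and $\alpha\beta$. There are only countably many discontinuities, so left-continuity extends this to all $\alpha,\beta$. Hence $\phi(\alpha)=\alpha^p$ for some $p\geq0$.

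Partitioning $O_G\cap O_{G'}$ finely according to the value of $u_{G'}/u_G$ now shows that $dv_{G'}=(u_{G'}/u_G)^p\,dv_G$ on that set. So the locally finite measures $u_G^{-p}\,dv_G$ on the open sets $O_G$ agree on overlaps. The holes of small models cover the compact set $\Omega$, so these measures are the restrictions of a single finite measure $\mu$.
\end{proof}

By Diffuseness, $\mu$ is nonzero and nonatomic. Normalize it to be a probability measure, and write $I_G(F)=\int_F u_G^p\,d\mu$ for any model $G$. We have proved \eqref{eq:main} for small models.

\subsection{Arbitrary Models}

\begin{lemma}\label{lem:local}
Let $G,H$ be any models, let $c>0$ and $\eta>1$, and suppose $I_G(F)\geq(c\eta^4)^pI_H(F)$. Then $F$ can be partitioned into a null set and countably many sets $E$, for each of which there are $\alpha>0$ and models $G',H'$ with
\[
u_{G'}\leq\alpha u_G\ \text{ and }\ u_{H'}\geq\alpha c\,u_H\ \text{ on }E,\qquad G'\succsim_E H'.
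\]
If the assumed inequality is strict, then $G'\succ_E H'$ for at least one $E$.
\end{lemma}

\begin{proof}
Let $\nu$ have density $u_G^p-(c\eta^4)^pu_H^p$ with respect to $\mu$. Divide $\Omega$ into four classes according to which of $u_G$ and $u_H$ vanish. For $a\neq b$ and sufficiently small $\alpha>0$, the models
\[
G'=M_a\big(\alpha u_G(a)/\eta\big)\cap M_b\big(\alpha u_G(b)/\eta\big),\qquad
H'=M_a\big(\alpha c\eta\,u_H(a)\big)\cap M_b\big(\alpha c\eta\,u_H(b)\big)
\]
are small and have the indicated errors at $a$ and $b$. By continuity there are sets $U\ni a$ and $U'\ni b$, each a relatively open subset of its point's class, such that on $U\cup U'$
\[
\alpha\eta^{-2}u_G\leq u_{G'}\leq\alpha u_G,\qquad \alpha c\,u_H\leq u_{H'}\leq\alpha c\eta^2u_H.
\]
(If, say, $u_G(a)=0$, then $u_G$ and $u_{G'}$ both vanish on $U$.) For $E\subseteq U\cup U'$ this gives $I_{G'}(E)-I_{H'}(E)\geq(\alpha\eta^{-2})^p\nu(E)$. So $\nu(E)\geq0$ implies $G'\succsim_E H'$, and $\nu(E)>0$ implies $G'\succ_E H'$.

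By the Lindel\"of property of each product of two classes, countably many such products $U_j\times U_j'$ cover $\{(a,b):a\neq b\}$. Let $P$ be the part of $F$ where the density of $\nu$ is nonnegative, and let $N=F\setminus P$. At stage $j=1,2,\dots$, consider what remains of $P\cap U_j$ and of $N\cap U_j'$. Remove the one with the smaller $|\nu|$-measure, together with a subset of the other of equal $|\nu|$-measure. The removed set $E_j$ lies in $U_j\cup U_j'$ and has $\nu(E_j)=0$.

Let $P_\infty$ and $N_\infty$ be the parts of $P$ and $N$ that are never removed. Their product misses every $U_j\times U_j'$, so one of them is empty. Since $\nu(P_\infty\cup N_\infty)=\nu(F)\geq0$, the set $N_\infty$ is null. Finally, partition $P_\infty$ into countably many sets that each lie in some $U_j$. All of them have nonnegative $\nu$-measure, and one has positive $\nu$-measure if $\nu(F)>0$.
\end{proof}

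\subsection{Finishing the Proof}\label{app:finish}

\paragraph{Representation.} Take $c=1$ in Lemma \ref{lem:local}, and apply Homogeneity on each piece and Consistency to their union. This shows that $I_G(F)\geq\eta^{4p}I_H(F)$ implies $G\succsim_F H$, strictly if the inequality is strict. For $p=0$ this proves \eqref{eq:main}. For $p>0$, taking $\eta$ close to $1$ shows that $I_G(F)>I_H(F)$ implies $G\succ_F H$.

Suppose then that $p>0$ and $I_G(F)=I_H(F)$. If $F\cap\{u_G<u_H\}$ is null, Monotonicity gives $G\succsim_F H$. Otherwise that set contains non-null sets $E_k\downarrow\emptyset$. Then $G\succ_{F\setminus E_k}H$ for all $k$, and Continuity gives $G\succsim_F H$. Interchanging the models shows that they tie.

\paragraph{Uniqueness.} If $(\mu',p')$ also satisfies \eqref{eq:main}, Lemma \ref{lem:scale} gives a constant $c>0$ such that $u_G^{p'}\,d\mu'=c\,u_G^p\,d\mu$ for all thick $G$. Comparing $M_a(t)$ and $M_a(2t)$ near a point $a\in S$ shows that $p'=p$. Then $\mu'=\mu$.

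\paragraph{Symmetry implies $\mu=\lambda$.} Let $\tau$ be a point reflection, let $a\in\Omega\cap\tau\Omega$ with $\tau a\neq a$, and fix $\eta>1$. For small $t$, the models $G=M_a(\eta t)$ and $H=M_{\tau a}(t/\eta)$ have disjoint holes. On some neighborhood $U$ of $a$ in $\Omega\cap\tau\Omega$,
\[
\eta^{-2}t\leq u_H\circ\tau\leq t\leq u_G\leq\eta^2t.
\]
For $A\subseteq U$ we have $u_G\geq u_H\circ\tau$ on $A\cup\tau A$, since $u_H\circ\tau=0$ on $\tau A$. Symmetry and \eqref{eq:main} give $\eta^{4p}\mu(A)\geq\mu(\tau A)$. Countably many such neighborhoods cover $\Omega\cap\tau\Omega$ apart from the center of $\tau$, so this inequality holds for all $A\subseteq\Omega\cap\tau\Omega$. Letting $\eta\downarrow1$ and interchanging $A$ and $\tau A$ gives $\mu(A)=\mu(\tau A)$.

Let $\Omega$ contain the ball of radius $\eps$ around $z$ in its affine hull. Suppose $A$ and its translate $A+h$ lie in $\Omega$ and have diameter below $\eps$, and let $a\in A$. The set $z+a-A$ lies in $\Omega$ and is a point reflection of both, so $\mu(A)=\mu(A+h)$. By cutting sets into small pieces and translating the pieces into $\Omega$, we can therefore extend $\mu$ to a locally finite, translation-invariant measure on the affine hull. Hence $\mu=\lambda$.

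\paragraph{Symmetry makes singletons null.} The proof of \eqref{eq:pos} did not use Diffuseness. Suppose $\{a\}$ is non-null. Take $b\neq a$ and $t$ so small that $H=M_a(t)$ and $G=M_b(2t)$ have disjoint holes. Then $H\succ_{\{a\}}G$ by \eqref{eq:pos}. Choose distinct points $b_k$ with $u_G(b_k)\geq t$. Symmetry, applied to the reflection that exchanges $a$ and $b_k$, gives $G\succsim_{\{a,b_k\}}H$. Since $\{a,b_k\}\to\{a\}$, this contradicts Continuity. \qed

\section{Proof of Proposition \ref{prop:number}}

The index \eqref{eq:number} satisfies the axioms; Betweenness holds because a ratio of sums lies between the infimum and the supremum of the ratios.

Conversely, Proportionality implies Homogeneity, so Proposition \ref{prop:main} gives $\mu$ and $p$. On a small neighborhood $A$ of a point $a\in S$, the errors of $M_a(t)$ are positive and those of $M_a(3t)$ are at least twice as large. Since $\rho(M_a(t),A)>\rho(\Omega,A)\geq0$, Proportionality ranks these two models strictly. They would tie if $p=0$, so $p>0$.

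Let $H=\{\fb\}$, let $F$ be non-null, and put $R=(I_G(F)/I_H(F))^{1/p}$. If $0<c<R$, Lemma \ref{lem:local} applies with $\eta$ close to $1$. On each non-null piece $E$, Proportionality and Normalization give
\[
\rho(G,E)\geq\frac{\rho(G',E)}{\alpha}\geq\frac{\rho(H',E)}{\alpha}\geq c\,\rho(H,E)=c.
\]
So $\rho(G,F)\geq c$ by Betweenness. If $c>R$, the same argument with $G$ and $H$ interchanged and the constant $1/c$ gives $\rho(G,F)\leq c$. Hence $\rho(G,F)=R$.

If $p=1$, the weight $\theta=I_H(F)/I_H(F\cup F')$ works for every model. Conversely, let $A$ and $B$ be disjoint closed balls centered at points of $S$. Common weights imply that there are constants $c_1,c_2$ with
\[
\big(I_G(A)+I_G(B)\big)^{1/p}=c_1I_G(A)^{1/p}+c_2I_G(B)^{1/p}\qquad\forall G.
\]
The models $G=B$ and $G=A$ give $c_1=c_2=1$. For a singleton $G$ both integrals are positive, and the equation forces $p=1$. The claim about Symmetry is part of Proposition \ref{prop:main}. \qed

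\section{Proof of Proposition \ref{prop:general}}

Rankings of the form \eqref{eq:general} clearly satisfy the axioms. For the converse, Strictness gives \eqref{eq:pos} and $S=\Omega$. So Lemmas \ref{lem:pair} and \ref{lem:scale} apply, and $v_G$ is defined for every model with nonempty interior. Call a pair of thick models \emph{good} if $v_G-v_H$ represents it. Linked pairs are good.

Let $G^t$ be the set of points of $\Omega$ within Euclidean distance $t$ of $G$. Since $\Omega$ is convex, $t\mapsto G^t$ is a continuous path from $G$ to $\Omega$.

\begin{lemma}\label{lem:limit}
Suppose $G_k\to G$, and all of these models contain a common nonempty open set. Then $v_{G_k}(F)\to v_G(F)$ for every $F$. If also every $(G_k,H)$ is good, then so is $(G,H)$.
\end{lemma}

\begin{proof}
Let $K$ be the complement of a small ball inside the common open set, so that $K$ is linked to all the models. We may assume that $F$ is disjoint from $O_K$ and, by splitting it into finitely many parts, that $v_G(F)<v_K(O_K)$. For $C\subseteq O_K$, a strict inequality between $v_G(F)$ and $v_K(C)$ is a strict ranking of $G$ and $K$ on $F\cup C$. By Closedness it also holds for $G_k$ when $k$ is large. Since $v_K(C)$ takes every value in $[0,v_K(O_K)]$, the first claim follows.

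Let $\nu=v_G-v_H$. The model $G\cup H$ is linked to both $G$ and $H$, and its profile is $\min\{u_G,u_H\}$. So $\nu$ is positive on non-null subsets of $\{u_G>u_H\}$, negative on non-null subsets of $\{u_G<u_H\}$, and zero on subsets of $\{u_G=u_H\}$. By the first claim and Closedness, $\nu(F)>0$ implies $G\succsim_F H$. Setting aside a non-null part of $F\cap\{u_G>u_H\}$ with $\nu$-measure below $\nu(F)$ shows that this ranking is strict. The case $\nu(F)<0$ is symmetric, and ties follow as in Appendix \ref{app:finish}.
\end{proof}

\begin{lemma}\label{lem:good}
Every pair of thick models is good.
\end{lemma}

\begin{proof}
Let $G,H$ be thick and not linked, so that $U=(\interior G)\setminus H$ is nonempty. Choose open balls $W_1,\dots,W_5$ with disjoint closures in $U$, so small that $U_0=U\setminus\bigcup_i\overline{W_i}$ is nonempty. The models $K^i_t=G^t\setminus W_i$ all contain $U_0$ and depend continuously on $t$. Let $T$ be the set of $t\geq0$ for which at least four of the five pairs $(K^i_t,H)$ are good.

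By Lemma \ref{lem:limit}, $T$ is closed. It contains $t$ whenever some interior point of $H$ is at distance less than $t$ from $G$, because then all five pairs are linked. Let $t_0=\min T$. We claim that $t_0=0$.

Suppose $t_0>0$. Then every point of $V=\interior H$ is at distance at least $t_0$ from $G$. The distance is in fact larger, since one can move toward $G$ within the open set $V$. So $V$ is disjoint from $K=G^{t_0}$. Write $K^i=K^i_{t_0}$, and let $V_i=\{f\in V:u_{K^i}(f)=u_K(f)\}$. A best approximation to $f$ in $K$ lies in at most one of the balls, so $V_i\cup V_j=V$ for $i\neq j$. Hence at most one $V_i$ is null.

Fix $i$ with $V_i$ non-null. Among the other four indices there are two, $j$ and $k$, for which $V_j,V_k$ are non-null and $(K^j,H),(K^k,H)$ are good.

\emph{Step 1. The range of $(v_{K^i}-v_H,\,v_{K^j}-v_H)$ is a neighborhood of the origin.}
The range is convex. So if the claim fails, there is $(c_1,c_2)\neq0$ for which
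\[
c_1v_{K^i}+c_2v_{K^j}-(c_1+c_2)v_H
\]
is nonnegative on all sets. Evaluating on $U_0$ gives $c_1+c_2\leq0$. If $c_1+c_2=0$, evaluating on $W_i$ and $W_j$ gives $c_1,c_2\geq0$, which is impossible. So $c_1+c_2<0$. On $V_i$ we have $v_H(V_i)=0<v_{K^i}(V_i)\leq v_{K^j}(V_i)$. If $c_2<0$, the displayed measure is therefore at most $(c_1+c_2)v_{K^i}(V_i)<0$ on $V_i$. If $c_1<0$, the same contradiction arises on $V_j$.

The same holds with $k$ in place of $j$. By convexity the property is witnessed by finitely many sets. So by Lemma \ref{lem:limit} it persists when $K^i$ is replaced by $L=K^i_t$, for all $t$ slightly below $t_0$.

\emph{Step 2. The pair $(L,H)$ is good.}
The two models are ranked strictly, in opposite ways, on $V$ and on $U_0$. So Lemma \ref{lem:pair} gives a representing measure $\nu$. If $v_L(F)=v_{K^j}(F)=v_H(F)$, then $L\sim_F K^j\sim_F H$, so $\nu(F)=0$.

Consider the convex cone in $\R^3$ generated by the range of $(v_L-v_H,\,v_{K^j}-v_H,\,\nu)$. It projects onto the whole plane of the first two coordinates, and it meets the third axis only at the origin. For each of its points there is thus another with the opposite projection, and their sum must be zero. So the cone is the graph of a linear function, and $\nu$ lies in the span of $v_L-v_H$ and $v_{K^j}-v_H$. Likewise it lies in the span of $v_L-v_H$ and $v_{K^k}-v_H$.

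These three differences are linearly independent, as one sees by evaluating on $U_0$ and then on $W_i,W_j,W_k$. Hence $\nu$ is a multiple of $v_L-v_H$, and evaluating on $V$ shows that the multiple is positive.

Step 2 applies to at least four indices $i$, which contradicts the minimality of $t_0$. So $0\in T$, and $(G\setminus W_i,H)$ is good for at least four $i$. Now let the radii of the balls tend to zero. Then $G\setminus W_i\to G$, and Lemma \ref{lem:limit} shows that $(G,H)$ is good.
\end{proof}

\paragraph{Extension to all models.} For any model define $v_G=\sup_{t>0}v_{G^t}$. This is a measure, being an increasing limit of measures, and by Lemma \ref{lem:limit} it agrees with the earlier definition for thick $G$. For each $F$, the function $t\mapsto v_{G^t}(F)$ is continuous and nonincreasing on $(0,\infty)$, and is eventually zero.

If $v_G(F)>v_H(F)$, there are $0<t<t'$ with $v_{G^t}(F)>v_{G^{t'}}(F)\geq v_H(F)$. By Lemma \ref{lem:good}, $G\succsim_F G^t\succ_F G^{t'}\succsim_F H^s$ for all $s>0$. Closedness gives $G^{t'}\succsim_F H$, so $G\succ_F H$.

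Conversely, let $G\succ_F H$. Since $H\succsim_F\Omega$, Closedness and the continuity of the path give $t'>0$ with $G^{t'}\sim_F H$, and then $t>0$ with $G^t\succ_F G^{t'}$. So $v_G(F)\geq v_{G^t}(F)>v_{G^{t'}}(F)\geq v_{H^s}(F)$ for all $s>0$, and $v_G(F)>v_H(F)$. Thus $v$ represents all the rankings.

Each $v_G$ is finite. Otherwise, by compactness, there are balls $N_k$ shrinking to a point $x$ with $v_G(N_k)=\infty$. Take $g\in G$, a thick model $H=M_g(t)$ with $t>0$, and a neighborhood $B$ of $g$ on which $u_H>u_G$. Then $G\succ_{B\cup N_k}H$ for all $k$, while $H\succ_{B\cup\{x\}}G$. This contradicts Continuity.

The range of $G\mapsto v_G(F)$ is an interval. So its upper and lower level sets are either trivial or contour sets of $\succsim_F$, and Closedness implies that it is continuous. Thick models are dense, so uniqueness follows from Lemma \ref{lem:scale}.

\paragraph{The integral form.} Let $\mu$ be the normalization of $v_{\{g\}}$ for any $g$. It vanishes exactly on the null sets, so it is nonatomic, it has full support, and each $v_G$ has a density $h_G$ with respect to it. For each pair of models, almost everywhere, $u_G\geq u_H$ implies $h_G\geq h_H$ and $u_G>u_H$ implies $h_G>h_H$. Also $h_G=0$ almost everywhere on $G$.

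Let $G_1,G_2,\dots$ list the finite unions of closed balls with rational radii and centers in a countable dense subset of $\Omega$. Define
\[
\Phi(f,s)=\sup\{h_{G_j}(f):u_{G_j}(f)\leq s\}.
\]
For any $G$ we have $\Phi(f,u_G(f))\leq h_G(f)$ almost everywhere. For each $n$, some $G_j$ satisfies $G\subseteq G_j\subseteq G^{1/n}$, so $\Phi(f,u_G(f))\geq h_{G^{1/n}}(f)$ almost everywhere. The right side increases to $h_G(f)$, which proves \eqref{eq:general}.

The numbers $u_{G_j}(f)$ are dense in the range of $d(\cdot,f)$, which is an interval. Given $s<s'$ in this range, choose $j,k$ with $s<u_{G_j}(f)<u_{G_k}(f)<s'$. For $f$ outside a single null set, $\Phi(f,s)\leq h_{G_j}(f)<h_{G_k}(f)\leq\Phi(f,s')$ and $\Phi(f,0)=0$. On that null set, redefine $\Phi(f,s)=s$. \qed

\section{The Role of the Axioms}\label{app:examples}

Let $\Omega=[0,1]$ and $d(g,f)=|g-f|$, and write $L=[0,1/2)$ and $R=(1/2,1]$. Integrals are with respect to $\lambda$. Each of the first four examples satisfies all of Axioms \ref{ax:mon}--\ref{ax:diff} except the one named.

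\paragraph{Homogeneity.} Rank by $\int_F(u_G+u_G^2)$. By the uniqueness in Lemma \ref{lem:scale}, a representation \eqref{eq:main} would make $(u_G+u_G^2)/u_G^p$ the same for any two thick models, almost everywhere that both have positive error. This fails for every $p$.

\paragraph{Consistency.} Rank by $\max\{\int_{F\cap L}u_G,\int_{F\cap R}u_G\}$. The models $\{1/2\}$ and $[1/2,1]$ tie on $L$ and on $L\cup R$, but not on $R$.

\paragraph{Continuity.} Rank by $\int_F u_G$ and break ties by $\int_F u_G^2$. This system also satisfies Symmetry. On $F=[1/4,1/2]\cup[t,1]$, the model $[0,1/2]$ is strictly above $[1/2,1]$ when $t=1/2+\sqrt3/4$, and strictly below it for every larger $t$.

\paragraph{Diffuseness.} If $0\in F$, rank by $u_G(0)$ and break ties by $\int_F u_G$; otherwise rank by $\int_F u_G$. On $F=\Omega$, the pairs $[t,1]$ and $\{t\}$ for $t<1$ bound uncountably many disjoint order intervals, so the ranking has no numerical representation. Allowing atoms in \eqref{eq:main} would therefore not make this axiom dispensable.

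\paragraph{Closedness in Proposition \ref{prop:general}.} Put $v_G(F)=\int_F u_G$, but add $10\lambda(F\cap R)$ for $G=\{0\}$ and add $10\lambda(F\cap L)$ for $G=\{1\}$. Rank every pair by $v$, except that $(\{0\},\{1\})$ is ranked by the sign of
\[
\nu(F)=v_{\{0\}}(F)-v_{\{1\}}(F)+\lambda(F\cap R).
\]
The extra term matters only when $L$ and $R$ each contain more than a third of the measure of $F$. In that case both singletons are strictly above all other models, so the rankings are transitive. The model $\{0\}$ has the uniquely largest error on $R$, and $\{1\}$ has it on $L$, so Axioms \ref{ax:mon}, \ref{ax:cons}--\ref{ax:diff}, and \ref{ax:strict} hold.

Suppose finite measures $v'_G$ of the form \eqref{eq:general}, not necessarily continuous in $G$, represented these rankings. By Lemma \ref{lem:scale} we may take $v'=v$ on thick models. By Lemma \ref{lem:pair}, $v'_{\{0\}}-v_H=c_H(v_{\{0\}}-v_H)$ for $H=[1/3,1]$ and for $H=[1/2,1]$. These two measures $v_H$ and $v_{\{0\}}$ are linearly independent, so $c_H=1$ and $v'_{\{0\}}=v_{\{0\}}$. Likewise $v'_{\{1\}}=v_{\{1\}}$. But $v_{\{0\}}-v_{\{1\}}$ is not proportional to $\nu$, which contradicts the uniqueness in Lemma \ref{lem:pair}.

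\end{document}
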